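\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}

\title[Positive spiraling solutions]{Positive spiraling solutions of nonlinear Schr\"odinger equations and concentration on the helicoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of
$$-\Delta v+v=v^{p-1}\qquad\text{in }\R^3,\qquad 2<p<\infty,$$
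which are invariant under a screw motion of slope $\lambda$. We classify their behaviour far from the axis, and we prove that solutions consisting of $k$ helicoidal layers exist if and only if $\lambda>k/\sqrt{p-2}$. For $k=2$ these solutions concentrate on the helicoid as $\lambda\to\infty$. Although the problem is resonant, no values of $\lambda$ have to be excluded. This is the Schr\"odinger counterpart of the helicoid theorem of del Pino, Musso and Pacard for the Allen--Cahn equation. In the limit $\lambda=\infty$ we obtain positive planar solutions with $k$ ends, by an argument which involves no small parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive entire solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
-\Delta v+v=v^{p-1}\qquad\text{in }\R^N,
\end{equation}
where $p>2$. In dimension one, the even decaying solution is
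$$
w(y)=\Bigl(\frac p2\Bigr)^{\frac1{p-2}}\cosh^{-\frac2{p-2}}\Bigl(\frac{p-2}{2}\,y\Bigr).
$$
In the plane there is exactly one positive radial decaying solution \cite{Kwong}. We call it $Q$ and note that $1<w(0)<Q(0)$.

Solutions which do not decay in every direction are far more varied. Dancer \cite{Dancer01} found solutions which are periodic in one variable and decay in the others, and Wei and Yang \cite{WY} recently classified the solutions of the planar cubic equation which decay in one direction. Solutions with several ends were obtained by gluing in \cite{Malchiodi,DKPW,AMPW}. We refer to \cite{Wei} for the analogies with surface theory which guide these works.

From now on $N=3$, and we write points as $(x,t)\in\R^2\times\R$. Following Agudelo, K\"ubler and Weth \cite{AKW}, we say that $v$ is \emph{$\lambda$-spiraling}, where $\lambda>0$, if $v(R_\vartheta x,t+\lambda\vartheta)=v(x,t)$ for all rotations $R_\vartheta$ of the plane. They constructed sign-changing spiraling solutions which decay away from the axis. The sign change is forced by the following result.

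\begin{theorem}[{\cite{FMR}; see \cite[Theorem 1.1]{AKW}}]\label{thm:FMR}
Let $v$ be a bounded positive solution of \eqref{eq:nls} in $\R^3$ which is periodic in $t$ and tends to zero as $|x|\to\infty$, uniformly in $t$. Then $v$ is axially symmetric about a line parallel to the $t$-axis.
\end{theorem}

The model for \cite{AKW} was a theorem of del Pino, Musso and Pacard \cite{DMP} on the Allen--Cahn equation. Their spiraling solutions have a transition layer along an entire helicoid, and they exist precisely when the slope exceeds an explicit threshold. The solutions in \cite{AKW} are of a different kind, since they are localized near the axis. It is natural to ask whether \eqref{eq:nls} has \emph{positive} solutions with a layer of profile $w$ along the helicoid, and for which slopes.

The obstacle is that $w$ is unstable. The construction in \cite{DMP} minimizes the energy, and the construction of Allen--Cahn layers along other minimal surfaces in \cite{DKW13} relies on the stability of the one-dimensional profile. For \eqref{eq:nls}, the negative eigenvalue of $w$ produces a Helmholtz operator on the surface. On compact surfaces this resonance is usually avoided by excluding values of the scaling parameter \cite{MM,DKW07,WWY}. On the helicoid it belongs to the continuous spectrum and is present at every large scale. We shall nevertheless answer the question for all $p>2$ and all $\lambda>0$.

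\medskip
In cylindrical coordinates, a $\lambda$-spiraling function has the form
\begin{equation}\label{eq:uv}
v(r\cos\varphi,r\sin\varphi,t)=u(r,\theta),\qquad\theta=\varphi-\frac t\lambda,
\end{equation}
where $(r,\theta)$ are polar coordinates in the plane. Put $f(s)=s^{p-1}-s$. Then \eqref{eq:nls} becomes
\begin{equation}\label{eq:red}
-u_{rr}-\frac{u_r}{r}-\Bigl(\frac1{r^2}+\frac1{\lambda^2}\Bigr)u_{\theta\theta}=f(u)\qquad\text{in }\R^2 .
\end{equation}
Letting $r\to\infty$ formally leads to the profile equation
\begin{equation}\label{eq:prof}
-\lambda^{-2}W''=f(W)\qquad\text{on }S^1=\R/2\pi\Z .
\end{equation}
For $k\in\N$, it has a positive solution of least period $2\pi/k$ exactly when
$$
\lambda>\lambda_k^*:=\frac{k}{\sqrt{p-2}},
$$
see Lemma~\ref{lem:prof}. This solution is unique if its maximum is placed at $0$, and we denote it by $W_k$.

We call a positive solution $u$ of \eqref{eq:red} \emph{$k$-bladed} if
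\begin{itemize}
\item[(a)] $u$ is even and $\frac{2\pi}k$-periodic in $\theta$;
\item[(b)] $u_\theta<0$ in the sector $S_k=\{r>0,\ 0<\theta<\pi/k\}$;
\item[(c)] $u(r,\cdot)\to W_k$ uniformly as $r\to\infty$.
\end{itemize}
The associated function $v$ then has a ridge along
$$
\Sigma_{k,\lambda}=\Bigl\{(r\cos\varphi,r\sin\varphi,t)\;:\;r\ge0,\ \varphi-\tfrac t\lambda\in\tfrac{2\pi}k\Z\Bigr\}=\lambda\,\Sigma_{k,1}.
$$
For $k=2$ this set is the helicoid. Our first result is the following.

\begin{theorem}\label{thm:exist}
Let $p>2$, $k\in\N$ and $\lambda>\lambda_k^*$. For every $c\in(0,Q(0))$, equation \eqref{eq:red} has a $k$-bladed solution with $u(0)=c$.
\end{theorem}

The next theorem shows that the threshold is sharp, and that no other behaviour at infinity is possible. It assumes neither boundedness nor any further symmetry.

\begin{theorem}\label{thm:class}
Let $p>2$ and $\lambda>0$. Every positive solution $u$ of \eqref{eq:red} is bounded and satisfies exactly one of the following alternatives.
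\begin{itemize}
\item[(i)] $u=Q$.
\item[(ii)] $u(r,\cdot)\to1$ uniformly as $r\to\infty$.
\item[(iii)] There are $k\in\N$ with $\lambda>\lambda_k^*$ and a function $\tau$ such that $u(r,\cdot+\tau(r))\to W_k$ uniformly as $r\to\infty$.
\end{itemize}
\end{theorem}

Thus positive spiraling solutions with $k$ layers at infinity exist if and only if $\lambda>\lambda_k^*$. We turn to large slopes and write $d_\lambda=\dist(\cdot,\Sigma_{k,\lambda})$.

\begin{theorem}\label{thm:conc}
Let $p>2$, $k\ge2$ and $c\in(0,Q(0))$. For each $\lambda>\lambda_k^*$, let $u_\lambda$ be any $k$-bladed solution with $u_\lambda(0)=c$, and let $v_\lambda$ be given by \eqref{eq:uv}.
\begin{itemize}
\item[(i)] (Concentration) There are $\Lambda,C>0$, depending only on $p,k,c$, such that for $\lambda\ge\Lambda$
$$
v_\lambda\ge C^{-1}\quad\text{on }\Sigma_{k,\lambda},\qquad v_\lambda\le Ce^{-d_\lambda/2}\quad\text{in }\R^3 .
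$$
\item[(ii)] (Profile) If $k=2$ and $c=w(0)$, then $v_\lambda\to w(x_2)$ locally uniformly as $\lambda\to\infty$, and for every $K>0$
$$
\frac1{\lambda^{2}}\int_{\{|z|<K\lambda\}}|v_\lambda-w(d_\lambda)|^2\,dz\to0 .
$$
\end{itemize}
\end{theorem}

With $\eps=1/\lambda$, the functions $v_\lambda(\cdot/\eps)$ in (ii) solve $-\eps^2\Delta v+v=v^{p-1}$. They form a single layer of profile $w$ along the fixed helicoid $\Sigma_{2,1}$, and they exist for \emph{every} small $\eps$. We are not aware of earlier positive solutions of \eqref{eq:nls} with this property. Letting $\lambda\to\infty$ in (i) gives planar solutions.

\begin{corollary}\label{cor:plane}
Let $p>2$, $k\ge2$ and $c\in(0,Q(0))$, and let $\Gamma_k\subset\R^2$ be the union of the rays $\theta\in\frac{2\pi}k\Z$. Then \eqref{eq:nls} has a positive solution $U$ in $\R^2$ which satisfies {\rm(a)}, {\rm(b)} and
$$
U(0)=c,\qquad \inf_{\Gamma_k}U>0,\qquad U\le Ce^{-\dist(\cdot,\Gamma_k)/2}.
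$$
\end{corollary}

The solutions with several ends in \cite{Malchiodi,AMPW} consist of distant spikes, and those in \cite{DKPW} have almost parallel ends. Corollary~\ref{cor:plane} covers the whole interval $(0,Q(0))$. It can be compared with the symmetric $k$-ended surfaces of constant mean curvature in \cite{GB}.

\begin{remark}{\rm
We do not prove that $k$-bladed solutions are determined by $u(0)$, and we do not identify the profiles along the ends in Corollary~\ref{cor:plane}. At distances of order $\lambda$ from the axis, the convergence in Theorem~\ref{thm:conc}(ii) is obtained in the mean only.}
\end{remark}

The proofs never invert the linearization at a layer. We prescribe the value on the axis, leave the size of the boundary data on a large disc free, and apply Schauder's theorem in a cone of angularly monotone functions. Such cones were used in bifurcation theory by Dancer \cite{Dancer92}. Monotonicity makes the solution stable in $S_k$, whereas the constant $1$ is unstable there when $\lambda>\lambda_k^*$. The resonant oscillations are controlled by Hamiltonian identities in the spirit of \cite{Gui}, in which $u_r/r$ acts as a friction term. Friction of this size is studied for ordinary differential equations in \cite{CEG}.

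The paper is organized as follows. Section~\ref{sec:prelim} contains a priori bounds and facts about the limiting equations. In Section~\ref{sec:exist} we construct monotone solutions. Theorems~\ref{thm:class} and~\ref{thm:exist} are proved in Section~\ref{sec:infty}, and Theorem~\ref{thm:conc} and its corollary in Section~\ref{sec:large}. The appendix treats the profile equation.

\section{Preliminary results}\label{sec:prelim}

All solutions are classical, so positive solutions are real analytic. We put $F(s)=s^p/p-s^2/2$. This function is negative on $(0,w(0))$, positive on $(w(0),\infty)$ and increasing on $[1,\infty)$. Discs in the plane centered at $0$ are denoted by $B_R$. The functions $u$ and $v$ are always related by \eqref{eq:uv}, so that
\begin{equation}\label{eq:ell}
\partial_tv=-\frac{u_\theta}\lambda,\qquad|\nabla v|^2=u_r^2+\frac{u_\theta^2}{\ell^2},\qquad\text{where}\quad\ell=\ell(r):=\frac{r\lambda}{\sqrt{r^2+\lambda^2}} .
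\end{equation}
In Cartesian coordinates, the operator in \eqref{eq:red} is $-\mathcal A$, where
$$
\mathcal A=\Delta+\lambda^{-2}\partial_\theta^2=\operatorname{div}\bigl((I+\lambda^{-2}x^\perp\otimes x^\perp)\nabla\bigr).
$$
It has smooth coefficients, is locally uniformly elliptic and commutes with $O(2)$.

The first lemma is a consequence of the known monotonicity of the period function, see for instance \cite{BDL}. A short proof is given in the appendix.

\begin{lemma}\label{lem:prof}
The nonnegative solutions of \eqref{eq:prof} are $0$, $1$ and the translates of the functions $W_k$, where $k\in\N$ and $\lambda_k^*<\lambda$. The kernel of $-\lambda^{-2}\partial_\theta^2-f'(W_k)$ on $S^1$ is spanned by $W_k'$.
\end{lemma}

The following bound holds also for $p\ge6$, because spiraling functions are locally two-dimensional.

\begin{lemma}\label{lem:bound}
For $\lambda_0>0$ there is $M=M(p,\lambda_0)$ with the following property. Let $\lambda\ge\lambda_0$, $R>2$, and let $v$ be a positive $\lambda$-spiraling solution of \eqref{eq:nls} in $B_R\times\R$. Then in $B_{R-2}\times\R$ we have $|\nabla v|\le Mv$, and $v$ and its derivatives up to order three are bounded by $M$.
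\end{lemma}

\begin{proof}
Suppose that there is no uniform bound for $v$ in $B_{R-1}\times\R$. The doubling lemma \cite[Lemma 5.1]{PQS} then gives solutions $v_n$ and points $z_n$ such that $M_n:=v_n(z_n)^{(p-2)/2}\to\infty$ and $v_n\le2^{2/(p-2)}v_n(z_n)$ on the ball of radius $n/M_n$ about $z_n$. Along a subsequence, the functions $v_n(z_n+\cdot/M_n)/v_n(z_n)$ converge to a positive solution $V$ of $-\Delta V=V^{p-1}$ in $\R^3$.

Each $v_n$ is constant along the vector field
\begin{equation}\label{eq:X}
X_n=(-x_2,x_1,\lambda_n),\qquad\text{for which}\quad|X_n|\ge\lambda_0,\quad|DX_n|\le1 .
\end{equation}
After rescaling, $X_n/|X_n(z_n)|$ converges to a constant unit vector along a subsequence. Hence $V$ depends on two variables only. A positive superharmonic function in the plane is constant, so we have a contradiction.

The remaining assertions follow from the Harnack inequality and interior estimates. Note here that $v^{p-2}$ is Lipschitz once $|\nabla v|\le Mv$ is known.
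\end{proof}

\begin{lemma}\label{lem:radial}
For $c\in(0,Q(0))$ there is $R_c$ with the following property. If $U''+U'/r+f(U)=0$, $U'(0)=0$ and $0<U(0)\le c$, then the energy $\frac12U'^2+F(U)$ becomes negative at some $r\le R_c$, with $U>0$ on $[0,r]$.
\end{lemma}

\begin{proof}
We use the shooting argument of \cite{BLP}. The energy is nonincreasing. The initial values for which it becomes negative while $U>0$ form an open set $\mathcal P$, which contains $(0,w(0)]$. The initial values for which $U$ reaches zero form an open set disjoint from $\mathcal P$. Any other initial value gives a positive decaying solution, and thus equals $Q(0)$ by \cite{Kwong}. Therefore $(0,Q(0))\subset\mathcal P$.

Any radius $r>0$ will do if $U(0)\le w(0)$. For $U(0)\in[w(0),c]$, a uniform radius exists by compactness.
\end{proof}

\section{Existence of angularly monotone solutions}\label{sec:exist}

We fix $k\in\N$ and write $\alpha=\pi/k$.

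\begin{proposition}\label{prop:mono}
Let $\lambda>0$ and $c\in(0,Q(0))$. Then \eqref{eq:red} has a positive solution $u$ which satisfies {\rm(a)}, $u(0)=c$, $u_\theta\le0$ in $S_k$, and
\begin{equation}\label{eq:stable}
\int_{S_k}\Bigl(|\nabla\xi|^2+\lambda^{-2}\xi_\theta^2-f'(u)\xi^2\Bigr)dx\ge0\qquad\text{for all }\xi\in C_c^1(S_k).
\end{equation}
\end{proposition}

\begin{proof}
Let $R>R_c+4$. Choose a smooth nonincreasing function $\chi=\chi(r)$ with $\chi=1$ for $r\le R-2$ and $\chi=0$ for $r\ge R-1$. Let $G$ be the inverse of $-\mathcal A+1$ in $B_R$ with zero boundary values. Let $h$ solve $(-\mathcal A+1)h=0$ in $B_R$, with boundary values a positive multiple of $2+\cos k\theta$, normalized by $h(0)=1$.

\medskip
\emph{Step 1: an invariant cone.} Let $\cK$ be the cone of nonnegative functions in $C(\overline{B_R})$ which satisfy (a) and are nonincreasing in $\theta\in[0,\alpha]$. For a function $u$ satisfying (a), this monotonicity is equivalent to
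$$
u(r,\theta)-u(r,2\beta-\theta)\ge0\qquad\text{for }\beta\in(0,\alpha),\ \theta\in(\beta-\alpha,\beta).
$$
The difference on the left vanishes on both sides of the sector $\beta-\alpha<\theta<\beta$. Since $\mathcal A$ commutes with reflections, the maximum principle in this sector shows that $h\in\cK$ and $G(\cK)\subset\cK$.

\medskip
\emph{Step 2: a fixed point.} For $u\in\cK$ we define
$$
Tu=G(\chi u^{p-1}),\qquad\mu(u)=\frac{c}{\max\{c,(Tu)(0)\}},\qquad s(u)=\bigl(c-(Tu)(0)\bigr)^+,
$$
and
$$
\Phi(u)=\mu(u)\,Tu+s(u)\,h .
$$
The map $\Phi:\cK\to\cK$ is continuous, and $\Phi(u)(0)=c$.

The Green function with pole at $0$ has a positive lower bound on $B_{R-1}$. Since $\mu(u)(Tu)(0)\le c$, the function $\mu(u)\chi u^{p-1}$ is bounded in $L^1(B_R)$, independently of $u\in\cK$. In the plane the Green function has a logarithmic singularity. Hence there is $C_R$ such that
$$
\|\Phi(u)\|_{L^{2(p-1)}(B_R)}\le C_R\qquad\text{for all }u\in\cK .
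$$
Thus $\Phi$ maps the closed convex set $\{u\in\cK:\|u\|_{L^{2(p-1)}}\le C_R\}$ into itself. The image is bounded in $H^2(B_R)$, and therefore relatively compact in $C(\overline{B_R})$. By Schauder's theorem there is a fixed point $u_R$. It is positive in $B_R$ and satisfies $u_R(0)=c$.

\medskip
\emph{Step 3: $s(u_R)>0$.} Suppose not, and put $U=\mu(u_R)^{1/(p-2)}u_R$. Then $U(0)\le c$ and
$$
-\mathcal AU+U=\chi U^{p-1}\quad\text{in }B_R,\qquad U=0\quad\text{on }\partial B_R.
$$
The associated spiraling function solves $-\Delta v+v=\chi(|x|)v^{p-1}$ in $B_R\times(\R/2\pi\lambda\Z)$ and vanishes on the boundary. Since $\chi$ is nonincreasing, moving planes parallel to the $t$-axis show that $v$ is radial in $x$. Here we use the method of \cite{GNN,BN}, which is unaffected by the periodic variable.

Hence $U$ is radial. The quantity $\frac12U'^2+\chi U^p/p-U^2/2$ is nonincreasing in $r$, and it is nonnegative at $r=R$. This contradicts Lemma~\ref{lem:radial}.

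\medskip
\emph{Step 4: the limit $R\to\infty$.} Step 3 gives $\mu(u_R)=1$, so $u_R$ solves \eqref{eq:red} in $B_{R-2}$. The function $-\partial_\theta u_R\ge0$ solves the linearized equation in $S_k\cap B_R$ and is positive on the circular part of the boundary. It is therefore positive in $S_k\cap B_R$. By Picone's identity, $u_R$ satisfies \eqref{eq:stable} for all $\xi$ supported in $S_k\cap B_{R-2}$.

By Lemma~\ref{lem:bound}, a sequence $u_{R_n}$ with $R_n\to\infty$ converges in $C^2_{\rm loc}(\R^2)$. The limit has all the required properties.
\end{proof}

\section{Behaviour far from the axis}\label{sec:infty}

In this section $\lambda>0$ is fixed, and $u$ is an arbitrary positive solution of \eqref{eq:red}. We have $u(r,\theta)=v(r,0,-\lambda\theta)$. By Lemma~\ref{lem:bound}, $u$ and its derivatives in $(r,\theta)$ up to order three are therefore bounded.

We view $u$ as a curve $r\mapsto u(r,\cdot)$ in $H^1(S^1)$, and we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(S^1)$. With
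$$
E(z)=\int_{S^1}\Bigl(\frac{z_\theta^2}{2\lambda^2}-F(z)\Bigr)d\theta,
$$
the equation reads
\begin{equation}\label{eq:curve}
u_{rr}=E'(u)-\frac{u_r}r-\frac{u_{\theta\theta}}{r^2}.
\end{equation}
The bounded function $H=\frac12\|u_r\|^2-E(u)-\frac1{2r^2}\|u_\theta\|^2$ on $[1,\infty)$ satisfies
$$
H'=-\frac{\|u_r\|^2}r+\frac{\|u_\theta\|^2}{r^3}.
$$
Consequently $\int_1^\infty\|u_r\|^2r^{-1}dr<\infty$. Moreover, $H$ has a limit $-E_0$ at infinity, and $H+E_0\ge-Cr^{-2}$. We fix $C_0$ so large that
$$
e(r):=H(r)+E_0+C_0r^{-2}\ge r^{-2}.
$$
Then $e\to0$, and
\begin{align}
e&=\tfrac12\|u_r\|^2-(E(u)-E_0)+O(r^{-2}),\label{eq:e}\\
(re)'&=e-\|u_r\|^2+O(r^{-2})=-\tfrac12\|u_r\|^2-(E(u)-E_0)+O(r^{-2}).\label{eq:re}
\end{align}

Let $\cZ$ be the set of nonnegative solutions of \eqref{eq:prof} with energy $E_0$. By Lemma~\ref{lem:prof}, it is a finite union of points and circles. Put
$$
d(r)^2=\dist_{H^1}(u(r,\cdot),\cZ)^2+\|u_r\|^2,
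$$
with $d=\infty$ if $\cZ$ is empty. Our aim is to prove that $d\to0$.

The friction in \eqref{eq:curve} is weak. The bound $\int\|u_r\|^2r^{-1}dr<\infty$ would allow $u$ to leave a neighbourhood of $\cZ$ infinitely often, at sparse radii. We shall see that each such excursion lowers the positive quantity $re$ by a fixed amount, while oscillations near $\cZ$ hardly raise it.

\begin{lemma}\label{lem:cost}
For all $\delta,L>0$ there is $\eta>0$ such that, for all large $r$,
$$
d(r)\ge\delta\quad\Longrightarrow\quad\int_r^{r+L}\|u_r\|^2\ge\eta .
$$
In particular, $\cZ\neq\emptyset$ and $\liminf_{r\to\infty}d(r)=0$.
\end{lemma}

\begin{proof}
Suppose that $r_n\to\infty$ and $\int_{r_n}^{r_n+L}\|u_r\|^2\to0$. A subsequence of $u(r_n+\cdot,\cdot)$ converges in $C^2([0,L]\times S^1)$ to a function of $\theta$ alone. This function solves \eqref{eq:prof}, and it has energy $E_0$ by \eqref{eq:e}. Hence $d(r_n)\to0$ along the subsequence, which proves the implication. The last statement follows because $\int_1^\infty\|u_r\|^2r^{-1}dr<\infty$.
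\end{proof}

\begin{lemma}\label{lem:local}
There are positive constants $\delta_0,r_0,\kappa,C$, and functions $\Xi\in C^1$ and $D\ge0$ defined on the set $\{r>r_0:d(r)<2\delta_0\}$, such that
\begin{equation}\label{eq:local}
|\Xi|\le Cd^2,\qquad d^4\le C(D+e),\qquad(re+\Xi)'\le-\kappa D+Ce^{4/3}+Cr^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
If $\delta_0$ is small, $u$ is close to exactly one component of $\cZ$. If this component is $\{0\}$, then $E_0=0$ and $E(u)\ge\frac14\min\{1,\lambda^{-2}\}\|u\|_{H^1}^2$. By \eqref{eq:re} we may take $\Xi=0$ and $D=d^2$.

In the remaining cases $u$ stays in a compact subset of $(0,\infty)$, where $F$ is smooth. We decompose $u=\Theta+z$, and define an operator $A$ and a number $\rho$, as follows.

\medskip
\emph{The translates of some $W_k$.} Let $\Theta=W_k(\cdot-\tau(r))$ be the translate closest to $u$ in $L^2$. Put $A=E''(\Theta)$ and $\rho=0$. Then $|\tau'|\le C\|u_r\|$, and $z\perp\ker A$ by Lemma~\ref{lem:prof}.

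\medskip
\emph{The constant $1$.} Put $A=E''(1)$. Let $\zeta$ be the orthogonal projection of $u-1$ onto $\ker A$, and let $\rho=\|\zeta\|$. Let $\psi(\zeta)\perp\ker A$ be the Lyapunov--Schmidt correction, determined by $E'(1+\zeta+\psi(\zeta))\in\ker A$. We set $\Theta=1+\zeta+\psi(\zeta)$. Again $z\perp\ker A$, and $D\psi(\zeta)=O(\rho)$.

The kernel is trivial unless $\lambda=\lambda_j^*$ for some $j$. In that case, up to a translation, $\zeta=\eps\cos j\theta$ and
$$
\psi(\zeta)=\frac{f''(1)}{4f'(1)}\,\eps^2\Bigl(-1+\frac13\cos2j\theta\Bigr)+O(\eps^3).
$$
This gives
$$
E(\Theta)-E_0=\frac{\pi\eps^4}{96}\Bigl(\frac{5f''(1)^2}{f'(1)}-3f'''(1)\Bigr)+O(\eps^5)=\frac{\pi}{48}(p-1)(p-2)(p+2)\,\eps^4+O(\eps^5).
$$

\medskip
In both cases $C^{-1}\rho^4\le E(\Theta)-E_0\le C\rho^4$ and $E'(\Theta)\in\ker A$. Let $\Pi$ be the spectral projection onto the negative eigenspaces of $A$, and write $z_-=\Pi z$ and $z_+=z-z_-$. We define
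$$
\nu^2=\|z\|_{H^1}^2+\|u_r\|^2,\qquad D=\|u_r-\Pi u_r\|^2+\|z_+\|_{H^1}^2+\rho^4,\qquad\Xi=\tfrac12\langle z_-,u_r\rangle .
$$
The quantities $d$ and $\rho+\nu$ are comparable, so $|\Xi|\le Cd^2$. Since $E''(\Theta)=A+O(\rho)$ and $\langle E'(\Theta),z_\pm\rangle=0$, Taylor's formula yields
\begin{align*}
E(u)&=E(\Theta)+\tfrac12\langle Az_-,z_-\rangle+\tfrac12\langle Az_+,z_+\rangle+O(d\nu^2),\\
\langle E'(u),z_-\rangle&=\langle Az_-,z_-\rangle+O(d\nu^2).
\end{align*}
We also have $\partial_rz_-=\Pi u_r+O(d\nu)$. In the first case this holds because $\Theta_r\in\ker A$ and $\partial_r\Pi=O(|\tau'|)$. In the second it holds because $\Pi\Theta_r=O(\rho\|u_r\|)$. Together with \eqref{eq:curve}, we obtain
$$
\Xi'=\tfrac12\|\Pi u_r\|^2+\tfrac12\langle Az_-,z_-\rangle+O\bigl((d+r^{-1})\nu^2+r^{-2}\bigr).
$$
When this is added to \eqref{eq:re}, the contributions of the negative eigenspaces cancel. Thus, for some $\kappa>0$,
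\begin{equation}\label{eq:cancel}
(re+\Xi)'\le-2\kappa D+C(d+r^{-1})\nu^2+Cr^{-2}.
\end{equation}

In \eqref{eq:e}, on the other hand, the term $-\frac12\langle Az_-,z_-\rangle$ is positive definite. Hence $\nu^2\le C(e+D+d\nu^2+r^{-2})$. For small $\delta_0$ it follows that
$$
\nu^2\le C(e+D).
$$
This proves $d^4\le C(D+e)$, and it shows that $d+r^{-1}\le C(D^{1/4}+e^{1/2})$. Therefore
$$
(d+r^{-1})\nu^2\le C(\delta_0+r_0^{-1})D+C(D^{1/4}+e^{1/2})\,e .
$$
We apply Young's inequality to $D^{1/4}e$ and insert the result in \eqref{eq:cancel}. For small $\delta_0$ and large $r_0$, this gives the last inequality in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The function $d$ is Lipschitz. Hence there is $L>0$ such that $d(r)\ge\delta_0$ implies $d>\delta_0/2$ on $[r,r+L]$. Let $\eta_0$ be given by Lemma~\ref{lem:cost} for $\delta_0$ and $L$. Choose $\delta\in(0,\delta_0/2)$ such that $|\Xi|\le\eta_0/8$ whenever $d\le\delta$, and let $\eta$ be given by Lemma~\ref{lem:cost} for $\delta$ and $L$.

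We fix a large $r_1$ with $d(r_1)\le\delta$. An \emph{excursion} is a component of $\{r>r_1:d(r)>\delta\}$ which contains a point with $d\ge\delta_0$. Excursions are bounded by Lemma~\ref{lem:cost}, and their length is at least $L$. On an excursion $(a,b)$ we have
$$
\int_a^b\|u_r\|^2\ge\max\Bigl\{\eta_0,\ \frac{\eta\,(b-a)}{2L}\Bigr\}.
$$
Since $e\to0$, we may assume that $e\le\eta/(8L)$ on $[r_1,\infty)$. Then \eqref{eq:re} and $d(a)=d(b)=\delta$ give
\begin{equation}\label{eq:drop}
\bigl[re+\Xi\bigr]_a^b\le-\frac{\eta_0}2+C\int_a^br^{-2}dr .
\end{equation}

Let $\mathcal G$ be the complement of the excursions in $[r_1,\infty)$. This set is unbounded, and $d<\delta_0$ on it. Let $n(r)$ be the number of excursions in $[r_1,r]$. Summing \eqref{eq:local} and \eqref{eq:drop}, we find for $r\in\mathcal G$ that
$$
re(r)+\kappa\int_{\mathcal G\cap[r_1,r]}D+\frac{\eta_0}2\,n(r)\le Y(r):=C+C\int_{\mathcal G\cap[r_1,r]}e^{4/3}.
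$$
Hence $Y'\le Ce^{1/3}Y/r$ almost everywhere. As $e\to0$, it follows that $Y(r)\le Cr^{1/8}$. But then $e^{4/3}\le Cr^{-7/6}$ on $\mathcal G$, so $Y$ is bounded.

Thus there are only finitely many excursions, and $D$ is integrable at infinity. Since $d$ is Lipschitz and $d^4\le C(D+e)$, we conclude that $d\to0$. So $u(r,\cdot)$ approaches a single component of $\cZ$ in $H^1(S^1)$, and hence uniformly.

By Lemma~\ref{lem:prof}, either (ii) or (iii) holds, or else $u\to0$. In the last case Theorem~\ref{thm:FMR} provides an axis of symmetry for $v$. This axis is unique because $v$ decays. It is therefore preserved by the screw motion, so it is the $t$-axis. Hence $u$ is radial, and $u=Q$ by \cite{Kwong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $u$ be given by Proposition~\ref{prop:mono}. We apply Theorem~\ref{thm:class}. Alternative (i) is impossible, since $u(0)<Q(0)$.

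Suppose that (ii) holds. Let $0\not\equiv\zeta\in C_c^\infty(1,2)$. By density, \eqref{eq:stable} applies to $\xi=\zeta(r/R)\sin k\theta$. As $R\to\infty$, its left-hand side equals
$$
\frac{\pi R^2}{2k}\Bigl[\Bigl(\frac{k^2}{\lambda^2}-(p-2)\Bigr)\int_1^2\zeta(s)^2s\,ds+o(1)\Bigr].
$$
This is negative because $\lambda>\lambda_k^*$, a contradiction.

So (iii) holds. Every limit point of $u(r,\cdot)$ is then a nonconstant solution of \eqref{eq:prof} which is even, $\frac{2\pi}k$-periodic and nonincreasing on $[0,\pi/k]$. The only such solution is $W_k$, which proves (c). In particular $u_\theta\not\equiv0$, and (b) follows from the strong maximum principle.
\end{proof}

\section{Asymptotics for large slopes}\label{sec:large}

In this section $k\ge2$ is fixed, $\alpha=\pi/k$, and $u$ is a $k$-bladed solution. Constants $C$ depend on $p$ and $k$, but not on $\lambda$ or $u$.

\subsection{Localization and a monotonicity formula}
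We regard $\theta=\varphi-t/\lambda$ as a function on $\R^3$ minus the axis. Then $|\nabla\theta|=1/\ell$. The function $\ell$ is increasing and satisfies $\ell(r)\le r$ and $\ell(r/2)\ge\ell(r)/2$.

Consider a curve which starts at distance $r$ from the axis, and let $0\le\vartheta\le\pi$. If $\theta$ changes by $\vartheta$ along the curve, or if the curve meets the axis, then its length is at least $\ell(r)\vartheta/(2\pi)$. To see this, distinguish whether or not the curve stays in $\{|x|\ge r/2\}$. In particular,
\begin{equation}\label{eq:dist}
\frac{\ell\theta}{2\pi}\le d_\lambda\le\ell\theta\qquad\text{for }0\le\theta\le\alpha .
\end{equation}

\begin{lemma}\label{lem:decay}
We have $v+|\nabla v|\le Ce^{-d_\lambda/2}$ in $\R^3$.
\end{lemma}

\begin{proof}
We first show that $v\to0$ as $d_\lambda\to\infty$, uniformly in $\lambda$ and $u$. Otherwise there are $\eps>0$, solutions $u_n$ and points $(r_n,\theta_n)$ with $\theta_n\in[0,\alpha]$, $\ell(r_n)\theta_n\to\infty$ and $u_n(r_n,\theta_n)\ge\eps$.

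Let $z_n\in\R^3$ have coordinates $(r_n,\theta_n/2)$. Then $v_n(z_n)\ge\eps$ by (b). The distance of $z_n$ from the boundary of the region $\{0<\theta<\alpha\}$ tends to infinity. In this region $\partial_tv_n$ is a positive solution of the linearized equation. By Lemma~\ref{lem:bound}, a subsequence of $v_n(z_n+\cdot)$ therefore converges to a bounded, positive and stable solution $V$ in $\R^3$.

The vector fields in \eqref{eq:X} satisfy $|X_n(z_n)|\ge r_n\to\infty$. Hence $V$ depends on two variables only, and it is a stable solution in the plane. As in \cite[Lemma 2.4]{WY}, we test the stability inequality with $V\xi$ and get
$$
(p-2)\int_{\R^2}V^p\xi^2\le\int_{\R^2}V^2|\nabla\xi|^2 .
$$
Logarithmic cut-off functions $\xi$ now give $V=0$, a contradiction.

Thus $\Delta v\ge v/2$ wherever $d_\lambda\ge C$. On balls contained in this set, we compare $v$ with radial solutions of $\Delta\phi=\phi/2$. This gives the bound for $v$, and the bound for $\nabla v$ follows from Lemma~\ref{lem:bound}.
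\end{proof}

We introduce the functions
$$
\cT(r)=\int_0^\alpha\Bigl(\frac{u_\theta^2}{2\ell^2}-\frac{u_r^2}2-F(u)\Bigr)d\theta,\qquad a(r)=\int_0^\alpha u_r^2\,d\theta,\qquad\sigma(r)=\frac{\ell^2}{r^2}=\frac{\lambda^2}{r^2+\lambda^2}.
$$
The product $\ell\cT$ plays the role of the tension of half a layer. It is almost increasing in $r$.

\begin{lemma}\label{lem:monot}
There is $R_0=R_0(p,k)$ such that, for $\lambda\ge R_0$ and $R_0\le r_1\le r_2$,
\begin{equation}\label{eq:monot}
(\ell\cT)(r_2)\ge(\ell\cT)(r_1)+\int_{r_1}^{r_2}\sqrt\sigma\,(1-\sigma)\,a\,dr-\frac C{r_1}.
\end{equation}
Moreover, $(\ell\cT)(r)\le Cu(r,0)$ for all $r>0$.
\end{lemma}

\begin{proof}
Put
$$
b=\int_0^\alpha\frac{u_\theta^2}{\ell^2}\,d\theta,\qquad J=\int_0^\alpha\theta\,u_\theta u_r\,d\theta,\qquad\beta=\Bigl(\frac{u_r^2}2-F(u)\Bigr)\Big|_{\theta=\alpha}.
$$
We multiply \eqref{eq:red} by $u_r$ and by $\theta u_\theta$, and integrate over $(0,\alpha)$. Since $u_\theta$ vanishes at both ends, this gives
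$$
r\cT'=a-\sigma b,\qquad J'+\frac Jr+a-b+\cT=\alpha\beta .
$$
Using $r\ell'=\sigma\ell$ and $\ell=r\sqrt\sigma$, we eliminate $b-\cT$ and obtain
$$
(\ell\cT+\sigma^{3/2}J)'=\sqrt\sigma\,(1-\sigma)\,a+\sigma^{3/2}\alpha\beta+\Bigl((\sigma^{3/2})'-\frac{\sigma^{3/2}}r\Bigr)J .
$$

By \eqref{eq:ell}, \eqref{eq:dist} and Lemma~\ref{lem:decay}, we have $|J|\le C/\ell$. Hence $\sigma^{3/2}|J|\le C/r$. Since $|(\sigma^{3/2})'|\le3\sigma^{3/2}/r$, the last term above is $O(r^{-2})$. If $r$ and $\lambda$ are large, then so is $\ell$. In that case $u(r,\alpha)\le1$, and thus $\beta\ge0$. Integration gives \eqref{eq:monot}.

Finally, $|\nabla v|\le Cv$, property (b) and Lemma~\ref{lem:decay} imply
$$
\ell\cT\le C\ell\int_0^\alpha u^2\,d\theta\le Cu(r,0)\,\ell\int_0^\alpha u\,d\theta\le Cu(r,0).\qedhere
$$
\end{proof}

\subsection{The limit $\lambda\to\infty$}
Let $c\in(0,Q(0))$ and $\lambda_n\to\infty$, and let $u_n$ be $k$-bladed solutions with $u_n(0)=c$. By Lemma~\ref{lem:bound}, we may pass to a subsequence such that $v_n$ converges in $C^2_{\rm loc}(\R^3)$. By \eqref{eq:ell}, the limit is a function $U(x)$ independent of $t$. It is a positive solution of \eqref{eq:nls} in the plane, it satisfies (a), and
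\begin{equation}\label{eq:U}
U(0)=c,\qquad U_\theta\le0\quad\text{and}\quad U+|\nabla U|\le Ce^{-r\theta/(4\pi)}\quad\text{in }S_k .
\end{equation}
If $U$ were radial, it would decay and hence equal $Q$. This is excluded by $c<Q(0)$. The strong maximum principle gives $U_\theta<0$ in $S_k$, and Hopf's lemma gives $U_{\theta\theta}(r,\alpha)>0$ for $r>0$.

The function $m(r)=U(r,\alpha)$ therefore satisfies
\begin{equation}\label{eq:m}
m''+\frac{m'}r+f(m)<0\quad\text{for }r>0,\qquad m(0)=c,\quad m'(0)=0 .
\end{equation}
The last equality holds because $k\ge2$. Let $\cT_U$ be defined as $\cT$, with $U$ in place of $u$ and $r$ in place of $\ell$. We put
$$
I=\int_0^\infty\Bigl(\frac{m'^2}2-F(m)\Bigr)dr,\qquad I_0=\int_0^\infty\Bigl(\frac{w'^2}2-F(w)\Bigr)dy=\int_0^{w(0)}\sqrt{-2F(s)}\,ds .
$$

\begin{lemma}\label{lem:tension}
We have $r\cT_U(r)\to I\sin\alpha$ as $r\to\infty$, and $I>0$. If $c=w(0)$, then $I\ge I_0$, with equality only if $m=w$.
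\end{lemma}

\begin{proof}
The vector field $U_{x_1}\nabla U-(\frac12|\nabla U|^2-F(U))e_1$ is divergence free. We compute its flux out of $S_k\cap B_R$. The flux through the ray $\theta=0$ vanishes. The flux through the ray $\theta=\alpha$ is $\sin\alpha\int_0^R(\frac12m'^2-F(m))\,dr$. By \eqref{eq:U}, the flux through the arc is $-R\cT_U(R)+O(1/R)$. This proves the first assertion.

Let $g=\frac12m'^2+F(m)$. By \eqref{eq:m}, the function $g'+m'^2/r$ has the sign of $-m'$. We claim that
\begin{equation}\label{eq:up}
m'(r)>0\quad\Longrightarrow\quad F(m(r))<0 .
\end{equation}
Indeed, let $r_*\ge0$ be the last zero of $m'$ before $r$. Then $g$ decreases on $(r_*,r)$. Hence $F(m(r))<F(m(r_*))$, although $m(r)>m(r_*)$. This forces $m(r_*)<1$, so $F(m(r_*))<0$, and \eqref{eq:up} follows. In particular, once $m\le w(0)$, this inequality persists for all larger $r$.

If $c\le w(0)$, then $F(m)\le0$ everywhere. Since $m\to0$, we get
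$$
I\ge\int_0^\infty|m'|\sqrt{-2F(m)}\,dr\ge\int_0^c\sqrt{-2F(s)}\,ds>0 .
$$
For $c=w(0)$ this says that $I\ge I_0$, and equality forces $m'=-\sqrt{-2F(m)}$. By \eqref{eq:m} we have $m''(0)<0$, so equality implies $m=w$.

If $c>w(0)$, then again $m''(0)<0$. Let $\gamma\in(0,\infty]$ be the first positive zero of $m'$. On $(0,\gamma)$ we have $(rg)'>g-m'^2=F(m)-\frac12m'^2$, and therefore
$$
\int_0^\gamma\Bigl(\frac{m'^2}2-F(m)\Bigr)dr>-\lim_{r\to\gamma}rg(r).
$$
If $\gamma=\infty$, the limit is zero and we are done. Otherwise $m''(\gamma)\ge0$, so $m(\gamma)<1$ by \eqref{eq:m}. Then $g(\gamma)<0$, and $F(m)\le0$ on $[\gamma,\infty)$. Hence $I>0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
(i) The upper bound is Lemma~\ref{lem:decay}. If the lower bound fails, there are $\lambda_n\to\infty$, solutions $u_n$ as above and radii $s_n$ with $u_n(s_n,0)\to0$. Since $U>0$, we have $s_n\to\infty$.

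For fixed $r_1$, the values $(\ell\cT_n)(r_1)$ converge to $r_1\cT_U(r_1)$. We choose $r_1$ large and apply Lemmas~\ref{lem:monot} and~\ref{lem:tension}. For large $n$ we obtain
$$
Cu_n(s_n,0)\ge(\ell\cT_n)(s_n)\ge\tfrac12I\sin\alpha>0,
$$
a contradiction.

\medskip
(ii) Now $\alpha=\pi/2$ and $c=w(0)$. It suffices to argue along the subsequence chosen above. By (c) and Lemma~\ref{lem:bound}, $u_n(r,\cdot)\to W_2$ in $C^1$ and $\partial_ru_n\to0$ as $r\to\infty$. Hence
$$
\lim_{r\to\infty}(\ell\cT_n)(r)=\int_0^{\pi\lambda_n/2}\Bigl(\frac{Y_n'^2}2-F(Y_n)\Bigr)dy,\qquad Y_n(y)=W_2(y/\lambda_n).
$$
The functions $Y_n$ solve $Y''+f(Y)=0$, are maximal at $0$, and have least period $\pi\lambda_n\to\infty$. So they converge to $w$ in $C^1_{\rm loc}$. By Lemma~\ref{lem:decay} and dominated convergence, the integral tends to $I_0$.

In \eqref{eq:monot} we let $r_2\to\infty$, then $n\to\infty$, and then $r_1\to\infty$. This gives
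$$
I+\lim_{r_1\to\infty}\limsup_{n\to\infty}\int_{r_1}^\infty\sqrt\sigma\,(1-\sigma)\,a_n\,dr\le I_0 .
$$
On the other hand, $I\ge I_0$ by Lemma~\ref{lem:tension}. Therefore $I=I_0$ and $m=w$, and the double limit vanishes. The analytic solutions $U$ and $w(x_2)$ have the same Cauchy data on $\{x_1=0\}$, so they coincide. This proves the local convergence. It also follows that
\begin{equation}\label{eq:nodiss}
\int_{\eps\lambda_n}^{K\lambda_n+1}a_n\,dr\to0\qquad\text{whenever }0<\eps<K,
\end{equation}
because $\sqrt\sigma(1-\sigma)$ is bounded below on these intervals.

Next, put
$$
\Psi_n(r)=\ell\int_0^{\pi/2}|u_n-w(d_{\lambda_n})|^2\,d\theta .
$$
These functions are uniformly bounded by Lemma~\ref{lem:decay}. We claim that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:Psi}
\Psi_n(r)\le\eps+C_\eps\int_r^{r+1}\ell\,a_n\,ds\qquad\text{for }r,\lambda_n\ge C_\eps .
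\end{equation}
If not, there is a subsequence with radii $r_n\to\infty$ such that $\Psi_n(r_n)>\eps$ and $\int_{r_n}^{r_n+1}\ell a_n\to0$.

We center the coordinates at the point $(r_n,0,0)$ of the helicoid and pass to a limit. The helicoids converge to a plane, which is spanned by $e_1$ and the limiting direction of $X_n$. The solutions converge to a function $V$ which is constant in the latter direction. Moreover, $\partial_{x_1}V=0$ for $0<x_1<1$, and hence everywhere by analyticity. So $V$ depends only on the coordinate normal to the plane. By (a), its normal derivative vanishes on the plane. By (i), it is positive and decays. Thus $V=w$. Lemma~\ref{lem:decay} now gives $\Psi_n(r_n)\to0$, a contradiction. This proves \eqref{eq:Psi}.

Since $\ell\le\lambda_n$, we infer from \eqref{eq:nodiss} and \eqref{eq:Psi} that
$$
\limsup_{n\to\infty}\frac1{\lambda_n}\int_0^{K\lambda_n}\Psi_n\,dr\le(C+K)\eps .
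$$
As $\eps$ is arbitrary, the left-hand side is zero. Finally, $r/\ell\le\sqrt{1+K^2}$ for $r\le K\lambda_n$, so
$$
\int_{\{|z|<K\lambda_n\}}|v_n-w(d_{\lambda_n})|^2\,dz\le8K\lambda_n\sqrt{1+K^2}\int_0^{K\lambda_n}\Psi_n\,dr=o(\lambda_n^2).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Theorem~\ref{thm:exist} provides a sequence $u_n$ as above, and its limit $U$ satisfies (a), (b) and $U(0)=c$. The sets $\Sigma_{k,\lambda_n}$ converge locally to $\Gamma_k\times\R$. Hence the two bounds follow from Theorem~\ref{thm:conc}(i).
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:prof}]
For $a\in(1,w(0))$, let $Y=Y_a$ solve $Y''+f(Y)=0$ with $Y(0)=a$ and $Y'(0)=0$. Up to translation, these are all the nonconstant nonnegative periodic solutions. Their half period $L(a)$ is smooth in $a$. It tends to $\pi/\sqrt{p-2}$ as $a\to1$, and to infinity as $a\to w(0)$.

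Let $\mathcal L=\partial_y^2+f'(Y)$ and $\phi=\partial_aY$. Then $\mathcal L\phi=0$, $\phi'(0)=0$, and
$$
\phi(y+2L)-\phi(y)=-2L'(a)Y'(y).
$$
It suffices to show that $L'(a)\ne0$ for all $a$. Indeed, $L$ is then strictly increasing and $\phi$ is unbounded, and both assertions follow after the substitution $y=\lambda\theta$.

Suppose that $L'(a)=0$. Then $\phi'(L)=0$, so $\int_0^L\phi\,\mathcal L(P(Y))\,dy=0$ for every smooth function $P$ on $(0,\infty)$. The choice $P(s)=s$ gives $\int_0^L\phi\,Y^{p-1}dy=0$.

Next let $\mu=(p-1)/3$ and $P(s)=(s^\mu-s)/(\mu-1)$, with $P(s)=s\log s$ if $\mu=1$. Using $Y''=Y-Y^{p-1}$, one computes that $G=Y^{1-p}\mathcal L(P(Y))$ satisfies
$$
G'=-2\mu(\mu+1)\,Y^{\mu-p-2}\,Y'^3>0\qquad\text{on }(0,L).
$$
By Sturm's separation theorem, applied to $\phi$ and $Y'$, the function $\phi$ has exactly one zero $y_0$ in $(0,L)$, and it changes sign there. Hence $\phi\,Y^{p-1}(G-G(y_0))$ has one sign and does not vanish identically. But its integral over $(0,L)$ is zero, a contradiction.
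\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW} O. Agudelo, J. K\"ubler and T. Weth, \emph{Spiraling solutions of nonlinear Schr\"odinger equations}, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022).

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard and J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. 270 (2016), 884--956.

\bibitem{BDL} R. D. Benguria, M. C. Depassier and M. Loss, \emph{Monotonicity of the period of a non linear oscillator}, Nonlinear Anal. 140 (2016), 61--68.

\bibitem{BLP} H. Berestycki, P.-L. Lions and L. A. Peletier, \emph{An ODE approach to the existence of positive solutions for semilinear problems in $\R^N$}, Indiana Univ. Math. J. 30 (1981), 141--157.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CEG} A. Cabot, H. Engler and S. Gadat, \emph{On the long time behavior of second order differential equations with asymptotically small dissipation}, Trans. Amer. Math. Soc. 361 (2009), 5983--6017.

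\bibitem{Dancer92} E. N. Dancer, \emph{Global breaking of symmetry of positive solutions on two-dimensional annuli}, Differential Integral Equations 5 (1992), 903--913.

\bibitem{Dancer01} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{DKPW} M. del Pino, M. Kowalczyk, F. Pacard and J. Wei, \emph{The Toda system and multiple-end solutions of autonomous planar elliptic problems}, Adv. Math. 224 (2010), 1462--1516.

\bibitem{DKW07} M. del Pino, M. Kowalczyk and J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 60 (2007), 113--146.

\bibitem{DKW13} M. del Pino, M. Kowalczyk and J. Wei, \emph{Entire solutions of the Allen--Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$}, J. Differential Geom. 93 (2013), 67--131.

\bibitem{DMP} M. del Pino, M. Musso and F. Pacard, \emph{Solutions of the Allen--Cahn equation which are invariant under screw-motion}, Manuscripta Math. 138 (2012), 273--286.

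\bibitem{FMR} A. Farina, A. Malchiodi and M. Rizzi, \emph{Symmetry properties of some solutions to some semilinear elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1209--1234.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GB} K. Gro{\ss}e-Brauckmann, \emph{New surfaces of constant mean curvature}, Math. Z. 214 (1993), 527--565.

\bibitem{Gui} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008), 904--933.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Malchiodi} A. Malchiodi, \emph{Some new entire solutions of semilinear elliptic equations on $\R^n$}, Adv. Math. 221 (2009), 1843--1909.

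\bibitem{MM} A. Malchiodi and M. Montenegro, \emph{Multidimensional boundary layers for a singularly perturbed Neumann problem}, Duke Math. J. 124 (2004), 105--143.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{WWY} L. Wang, J. Wei and J. Yang, \emph{On Ambrosetti--Malchiodi--Ni conjecture for general hypersurfaces}, Comm. Partial Differential Equations 36 (2011), 2117--2161.

\bibitem{Wei} J. Wei, \emph{Geometrization program of semilinear elliptic equations}, AMS/IP Stud. Adv. Math. 51, Amer. Math. Soc., 2012.

\bibitem{WY} J. Wei and W. Yang, \emph{Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction}, arXiv:2612.16302.

\end{thebibliography}

\end{document}
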